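# A short proof of the boundedness of Stein degree on log Calabi–Yau fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Qu proved that on a $d$-dimensional generalised log Calabi–Yau fibration of Fano type, a boundary component of coefficient at least $t$ has Stein degree over its image bounded in terms of $d$ and $t$. We give a short proof from the minimal model program, Kawamata–Viehweg vanishing, adjunction and the boundedness of $\frac12$-lc Fano varieties. It uses no earlier theorem on Stein degrees. The bound has the form $C_d/t$, which is optimal in $t$.

## 1. Introduction

All fields have characteristic zero. A *generalised log Calabi–Yau fibration* $(X,B+\mathbf M)\to Z$ consists of a contraction $X\to Z$ and a generalised lc pair with real coefficients such that $K_X+B+\mathbf M_X\sim_{\mathbb R}0$ over $Z$. We say that $X$ is *of Fano type* over $Z$ if $-(K_X+\Gamma)$ is ample over $Z$ for some klt pair $(X,\Gamma)$. If a prime divisor $S\subset X$ has image $T\subset Z$, its *Stein degree* $\operatorname{sdeg}(S^{\rm nor}/T)$ is the degree over $k(T)$ of the algebraic closure of $k(T)$ in $k(S)$.

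**Theorem 1.** *There are constants $C_0\le C_1\le\cdots$ with the following property. Let $(X,B+\mathbf M)\to Z$ be a generalised log Calabi–Yau fibration over any field $k$ of characteristic zero, with $X$ of Fano type over $Z$. Let $S$ be a component of $B$, with image $T\subset Z$. Then*
$$\operatorname{coeff}_S(B)\cdot\operatorname{sdeg}(S^{\rm nor}/T)\le C_{\dim X-\dim T}.$$

In particular, if $\dim X=d$ and $\operatorname{coeff}_S(B)\ge t$, the Stein degree is at most $C_d/t$. This gives both main theorems of Jiang and Qu: the birational case [JQ, Theorem 1.1] and the general case [JQ, Theorem 1.2].

### Previous results

Birkar [Bir22] bounded the Stein degree of horizontal lc centres and conjectured a bound for horizontal components of coefficient at least $t$. Birkar and Qu proved this conjecture, which is the case $T=Z$ and needs no Fano type assumption. They also treated the Fano type case where $T$ is a divisor. They worked first over algebraically closed fields [BQ25] and then over arbitrary fields [BQ26]. A bound for ordinary projective pairs over a field was announced independently in [OAI].

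Jiang and Qu [JQ] treated arbitrary $T$. Both of their proofs of the birational case use boundedness of complements and the Stein degree bounds of [BQ26], a paper of more than fifty pages. The first also uses a theorem of Hogadi and Xu. The second, and the passage to the general case, also use the canonical bundle formula.

### What is new

- **The proof.** We use none of the Stein degree theorems above, no complements, no canonical bundle formula, no toroidal geometry and no Hogadi–Xu theorem. The theorems of Birkar and Qu become consequences (Theorem 1 and §6).
- **The bound.** It is linear in $1/t$ and otherwise depends only on $\dim X-\dim T$. To my knowledge this form is new.

The idea is that, to bound the number of geometric components of $S$, it suffices to find *one* scheme point of $S$ with boundedly many conjugates (§3). To find it, we make $S$ ample and pull it back to a $\frac12$-lc model. The pullback is big, so one of its components survives on the generic fibre of a Mori fibre space, which is a bounded Fano variety. The centre of that component is the required point (§4). We never need to follow $S$ itself to that Mori fibre space, or to put a boundary on its base.

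### Credit

Extracting a plt place over the centre and counting branches by adjunction are ideas used in [JQ]. The extraction is the usual tie-breaking construction of a Kollár component, as in [Xu, Lemma 1]. Running a $(-S)$-MMP, and running a $K$-MMP on an $\epsilon$-lc model in order to apply boundedness of Fano varieties, come from [BQ25]. I know [OAI] only through its description in [BQ26] and [JQ], so §4 may overlap with it.

## 2. Notation and standard tools

A *variety* is an integral quasi-projective $k$-scheme, not necessarily geometrically integral. A *contraction* is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\mathcal O_X=\mathcal O_Z$. Prime divisors, $\mathbb Q$-factoriality and the MMP are taken over $k$. In §§2–4, boundaries are effective $\mathbb Q$-divisors.

### Counting components

For a variety $V$, let $c(V/k)$ be the number of irreducible components of $V_{\bar k}$. The Galois group permutes them transitively. The number $c(V/k)$ equals the degree of the algebraic closure of $k$ in $k(V)$, so it is a birational invariant. For a scheme point $z$, put $c(z/k)=c(\overline{\{z\}}/k)$.

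If a morphism $V\to Z$ sends the generic point of $V$ to $z$, then
$$c(z/k)\le c(V/k)\le c(V_z/k(z))\cdot c(z/k),\tag{1}$$
*with equality on the right if $z$ is closed.*

Indeed, let $k_1\subset k_2$ be the algebraic closures of $k$ in $k(z)$ and $k(V)$. The extension $k(z)/k_1$ is regular, so $[k_2:k_1]=[k_2k(z):k(z)]\le c(V_z/k(z))$. If $z$ is closed, then $k_1=k(z)$ and equality holds.

The *weight* of a prime divisor $S$ in a boundary $B$ is
$$w(S,B)=\operatorname{coeff}_S(B)\cdot c(S/k).$$

Let $X\to U$ be a contraction with $X$ geometrically integral, and let $\eta$ be the generic point of $U$. Then $X_\eta$ is geometrically integral over $k(\eta)$, and $c(\eta/k)=1$. If $S$ dominates $U$, then (1) gives
$$w(S,B)\le w(S_\eta,B_\eta),\tag{2}$$
where the right side is computed over $k(\eta)$.

### The results we cite

**(A) MMP.** Let $(X,\Delta)$ be a $\mathbb Q$-factorial klt pair, projective over $Z$. If $K_X+\Delta$ is not pseudo-effective over $Z$, some $(K_X+\Delta)$-MMP over $Z$ ends with a Mori fibre space. If it is pseudo-effective and $\Delta$ is big over $Z$, some such MMP ends with a minimal model. See [BCHM], and [LM, Theorem A] for arbitrary $k$.

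The steps preserve $\mathbb Q$-factoriality and do not decrease the log discrepancies of $(X,\Delta)$. They take big divisors to big divisors. They also take klt pairs $(X,B)$ with $K_X+B\sim_{\mathbb Q}0$ to pairs of the same kind.

**(B) Extraction.** A klt pair $(X,\Delta)$ has finitely many exceptional divisors of log discrepancy less than $1$ [KM, Proposition 2.36]. Any set of them is exactly the set of exceptional divisors of some projective birational $Y\to X$ with $Y$ normal and $\mathbb Q$-factorial [BCHM, Corollary 1.4.3]. The empty set gives a small $\mathbb Q$-factorialisation.

Over any $k$, extraction follows from (A) as usual. On a log resolution containing the given divisors, raise the coefficients of the other exceptional divisors to nearly $1$ and run the MMP over $X$. By the negativity lemma, exactly those others are contracted.

**(C) Vanishing.** Let $(Y,\Delta)$ be klt and projective over an affine variety $Z$. Let $L$ be a $\mathbb Q$-Cartier Weil divisor such that $L-(K_Y+\Delta)$ is nef and big over $Z$. Then $H^1(Y,\mathcal O_Y(L))=0$ [KMM, Theorem 1-2-5 and Remark 1-2-6].

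**(D) Adjunction.** Let $(Y,\Theta)$ be plt with $E=\lfloor\Theta\rfloor$ prime. Then $E$ is normal, and the different $\Theta_E$ gives a klt pair with $K_E+\Theta_E\sim_{\mathbb Q}(K_Y+\Theta)|_E$.

Write $(\Theta-E)_{\bar k}=\sum\theta_iD_i$ with the $D_i$ prime. A prime divisor $Q$ of $E_{\bar k}$ has coefficient $1-\frac{1-\sigma}{m}$ in $(\Theta_E)_{\bar k}$, where $\sigma=\sum_{D_i\supset Q}n_i\theta_i$ and $m,n_i$ are positive integers. See [Sho, 3.9–3.10] and [Kol, 3.36, 4.8, 4.16]. This coefficient is less than $1$, so $\sigma<1$. Therefore
$$\operatorname{coeff}_Q(\Theta_E)_{\bar k}\ \ge\ \sigma\ \ge\sum_{D_i\supset Q}\theta_i.\tag{3}$$

Statements (C) and (D) pass from $\bar k$ to $k$ by base change.

**(E) Boundedness of Fano varieties.** The $\frac12$-lc Fano varieties of dimension at most $n$ over an algebraically closed field form a bounded family [Bir21, Theorem 1.1]. So there is a constant $\beta_n\ge1$ such that each such $V$ of positive dimension has a very ample divisor $H$ with $-K_V\cdot H^{\dim V-1}\le\beta_n$. By the Lefschetz principle, the constant for $\mathbb C$ works for every algebraically closed field.

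Now let $V$ be a geometrically integral $\frac12$-lc Fano variety of dimension at most $n$ over any $k$, and let $0\le B\sim_{\mathbb Q}-K_V$. Each component of $B_{\bar k}$ has $H$-degree at least $1$. Hence
$$w(F,B)\le\beta_n\quad\text{for every prime divisor }F\subset V.\tag{4}$$

### The inductive statement

Put $C_0=1$ and $C_n=2\beta_nC_{n-1}$. We prove the following by induction on $n$.

> **$(\mathrm H_n)$** Let $(X,B)$ be a projective, geometrically integral klt pair of dimension at most $n$ over any field, with $-(K_X+B)$ semiample. Then $w(S,B)\le C_n$ for every component $S$ of $B$.

The statement $(\mathrm H_0)$ is vacuous.

## 3. The local step

**Lemma 2.** *Assume $(\mathrm H_{n-1})$. Let $f\colon X\to Z$ be a contraction, and let $(X,\Delta)$ be a $\mathbb Q$-factorial klt pair of dimension at most $n$ with $A=-(K_X+\Delta)$ ample over $Z$. Let $S$ be a component of $\Delta$, and let $z\in Z$ be a scheme point with $f^{-1}(z)\subset S$ as sets. Then*
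$$w(S,\Delta)\le C_{n-1}\,c(z/k).$$

The identity map is allowed as $f$. In that case the ampleness is automatic and $z$ may be any point of $S$.

*Proof.* We may shrink $Z$ around $z$, so assume that it is affine.

**Step 1: a plt place over $z$.** Let $I$ be the ideal of $\overline{\{z\}}$. Take a projective log resolution $g\colon W\to X$ of $(X,\Delta)$ and $I\mathcal O_X$, and write
$$K_W+\Delta_W=g^*(K_X+\Delta),\qquad I\mathcal O_W=\mathcal O_W(-R).$$
Then $R\neq0$ and $-R$ is globally generated. After shrinking $Z$, every component of $R$ dominates $\overline{\{z\}}$.

Since $X$ is $\mathbb Q$-factorial, there is a small effective exceptional $\mathbb Q$-divisor $G$ such that $\frac12g^*A-G$ is ample and all coefficients of $\Delta_W+G$ are less than $1$. Let $\lambda>0$ be maximal such that all coefficients of $\Delta_W+G+\lambda R$ are at most $1$. Some component $E$ of $R$ then has coefficient $1$. After adding a small positive rational multiple of $E$ to $G$ and recomputing $\lambda$, it is the only such component.

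The divisor $\frac12g^*A-G-\lambda R$ is ample. Let $H$ be a general effective $\mathbb Q$-divisor with small coefficients that is $\mathbb Q$-linearly equivalent to it. Put $D=g_*(G+\lambda R+H)$. Then $D\sim_{\mathbb Q}\frac12A$ and $g^*D=G+\lambda R+H$. By Bertini's theorem, $\Delta_W+g^*D$ has simple normal crossing support. So $(X,\Delta+D)$ is lc, and $E$ is its only lc place.

Apply (B) to the klt pair $(X,\Delta+(1-\epsilon)D)$ for small rational $\epsilon>0$. We get a $\mathbb Q$-factorial model $\pi\colon Y\to X$ whose only exceptional divisor is $E$. If $E$ is already a divisor on $X$, take $Y=X$ instead. Write
$$K_Y+\Theta=\pi^*(K_X+\Delta+D)\sim_{\mathbb Q}-\tfrac12\pi^*A.$$
Then $(Y,\Theta)$ is plt, $\lfloor\Theta\rfloor=E$, and $-(K_Y+\Theta)$ is semiample and big over $Z$.

**Step 2: the fibre $E_z$.** Apply (C) to the pair $(Y,\Theta-E)$ and $L=-E$. It shows that
$$H^0(Z,\mathcal O_Z)=H^0(Y,\mathcal O_Y)\longrightarrow H^0(E,\mathcal O_E)$$
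is surjective. So the generic fibre $E_z$ of $E\to\overline{\{z\}}$ has $H^0(E_z,\mathcal O)=k(z)$. Being normal and projective, it is geometrically integral over $k(z)$. By (D), the pair $(E_z,\Theta_E|_{E_z})$ satisfies the hypotheses of $(\mathrm H_{n-1})$.

**Step 3: counting.** Let $x\in X$ be the image of the generic point of $E$. Then $x\in f^{-1}(z)\subset S$. If $E$ is a divisor on $X$, it follows that $E=S$. In that case (1) and Step 2 give $c(S/k)=c(z/k)$, and we are done.

Otherwise, $E$ is the whole exceptional locus of $\pi$, because $X$ is $\mathbb Q$-factorial. Hence $\pi^{-1}(x)\subset E$. The strict transform $S_Y$ maps onto $S$, so $S_Y\cap E$ has a point over $x$. Since $S_Y$ is $\mathbb Q$-Cartier, this point lies on a prime divisor $P$ of $E$ contained in $S_Y$. In particular, $P$ dominates $\overline{\{z\}}$.

By Galois transitivity, every geometric component of $S_Y$ contains a geometric component of $P$. Also $\operatorname{coeff}_{S_Y}\Theta\ge\operatorname{coeff}_S\Delta$. Summing (3) over the geometric components of $P$ therefore gives the first inequality in
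$$w(S,\Delta)\le w(P,\Theta_E)\le w(P_z,\Theta_E|_{E_z})\,c(z/k)\le C_{n-1}\,c(z/k).$$
The second inequality is (1), and the third is $(\mathrm H_{n-1})$. ∎

## 4. The global step

**Proposition 3.** *$(\mathrm H_n)$ holds for every $n$.*

*Proof.* Assume $(\mathrm H_{n-1})$, and let $(X,B)$ and $S$ be as in $(\mathrm H_n)$. Add to $B$ a general effective $\mathbb Q$-divisor that is $\mathbb Q$-linearly equivalent to $-(K_X+B)$, and take a small $\mathbb Q$-factorialisation. We may thus assume that $K_X+B\sim_{\mathbb Q}0$ and that $X$ is $\mathbb Q$-factorial.

**Step 1: make $S$ ample.** Let $b=\operatorname{coeff}_SB>0$. The divisor $K_X+B-bS\sim_{\mathbb Q}-bS$ is not pseudo-effective. By (A), an MMP for it ends with a Mori fibre space on which the pushforward of $S$ is relatively ample. In particular, $S$ is not contracted and dominates the base. By (2), we may replace $X$ by the generic fibre and $k$ by the function field of the base. So we may assume that $S$ is ample.

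**Step 2: find a component of bounded weight in the pullback of $S$.** By (B), there is a $\mathbb Q$-factorial model $\pi\colon Y\to X$ extracting exactly the exceptional divisors of log discrepancy less than $\frac12$ for $(X,B)$. Write $K_Y+B_Y=\pi^*(K_X+B)$. Then $B_Y\ge0$, and every $\pi$-exceptional divisor has coefficient greater than $\frac12$ in $B_Y$.

Every divisor exceptional over $Y$ has log discrepancy at least $\frac12$ for $(Y,B_Y)$, hence also for $(Y,0)$. So $Y$ is $\frac12$-lc. Moreover $K_Y\sim_{\mathbb Q}-B_Y$ is not pseudo-effective. By (A), a $K_Y$-MMP ends with a Mori fibre space $Y'\to U$ whose generic fibre is a $\frac12$-lc Fano variety.

The divisor $\pi^*S$ is effective and big, and so is its pushforward to $Y'$. Hence some component $F$ of $\pi^*S$ survives on $Y'$ and dominates $U$. The pushforward of $B_Y$ is $\mathbb Q$-linearly equivalent to $-K_{Y'}$, so (2) and (4) give
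$$w(F,B_Y)\le\beta_n.$$

**Step 3: return to $S$.** If $F$ is the strict transform of $S$, then $w(S,B)\le\beta_n\le C_n$.

Otherwise $F$ is $\pi$-exceptional. Its coefficient exceeds $\frac12$, so $c(F/k)\le2\beta_n$. Let $z\in X$ be the image of its generic point. Then $z\in S$, because $F$ is a component of $\pi^*S$, and $c(z/k)\le2\beta_n$ by (1). Lemma 2, applied to the identity map of $X$, gives
$$w(S,B)\le 2\beta_nC_{n-1}=C_n.\qquad∎$$

## 5. Proof of Theorem 1

Let $f\colon X\to Z$ be the contraction, let $z$ be the generic point of $T$, and put $n=\dim X-\dim T$. Fix $0<b<\operatorname{coeff}_SB$. Since $\operatorname{sdeg}(S^{\rm nor}/T)=c(S_z/k(z))$, it suffices to prove
$$b\cdot c(S_z/k(z))\le C_n.$$
Shrink $Z$ around $z$ so that it is affine and $K_X+B+\mathbf M_X\sim_{\mathbb R}0$.

**Step 1: pass to an ordinary rational boundary.** Choose a klt pair $(X,\Gamma)$ with $A=-(K_X+\Gamma)$ ample. Take a log resolution $g\colon W\to X$ of $(X,B+\Gamma)$ on which $\mathbf M$ descends to a divisor $M_W$, nef over $Z$. Write
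$$K_W+B_W+M_W=g^*(K_X+B+\mathbf M_X),\qquad K_W+\Gamma_W=-g^*A.$$
For small $\epsilon>0$, all coefficients of $\Lambda=(1-\epsilon)B_W+\epsilon\Gamma_W$ are less than $1$.

The divisor $(1-\epsilon)M_W+\frac\epsilon2g^*A$ is nef and big over $Z$. By Kodaira's lemma and Bertini's theorem, it is $\mathbb R$-linearly equivalent to some $N\ge0$ with $(W,\Lambda+N)$ sub-klt. Then $K_W+\Lambda+N\sim_{\mathbb R}-\frac\epsilon2g^*A$. So $\Delta_0=g_*(\Lambda+N)$ is effective, $(X,\Delta_0)$ is klt, $-(K_X+\Delta_0)$ is ample, and $\operatorname{coeff}_S\Delta_0>b$.

These conditions are open in the affine space of divisors $\Delta'$ supported on $\operatorname{Supp}\Delta_0$ for which $K_X+\Delta'$ is $\mathbb R$-Cartier. That space is defined over $\mathbb Q$, so we may take $\Delta_0$ rational.

Add a general effective $\mathbb Q$-divisor that is $\mathbb Q$-linearly equivalent to $-(K_X+\Delta_0)$, and take a small $\mathbb Q$-factorialisation. We obtain a $\mathbb Q$-factorial klt pair $(X,\Omega)$ with rational coefficients such that
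$$K_X+\Omega\sim_{\mathbb Q}0,\qquad\Omega\text{ is big over }Z,\qquad\operatorname{coeff}_S\Omega>b.\tag{5}$$

If $T=Z$, we conclude by applying $(\mathrm H_n)$ to the generic fibre. From now on assume $T\ne Z$.

**Step 2: arrange that $f^{-1}(z)\subset S$.** For small rational $\delta>0$, the boundary $\Omega-\delta S$ is big over $Z$. The divisor $K_X+\Omega-\delta S\sim_{\mathbb Q}-\delta S$ is $\mathbb Q$-linearly trivial on the generic fibre. By (A), an MMP for it over $Z$ ends with a minimal model.

This MMP preserves (5). It does not contract $S$, because $S$ is positive on each contracted ray, whereas a contracted divisor is negative on its ray. So we may assume that $-S$ is nef over $Z$.

If a closed fibre met $S$ without being contained in $S$, then, being connected, it would contain a curve $\ell$ with $S\cdot\ell>0$. This is impossible, so $f^{-1}(T)=S$ as sets.

Write $\Omega\sim_{\mathbb Q}H+N'$ with $H$ ample and $N'\ge0$. Put $\Delta=(1-\delta')\Omega+\delta'N'$ for small rational $\delta'>0$. Then $(X,\Delta)$ is klt, $-(K_X+\Delta)\sim_{\mathbb Q}\delta'H$ is ample, and $\operatorname{coeff}_S\Delta>b$.

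**Step 3: make $z$ closed.** Choose regular functions $u_1,\dots,u_e$ on $Z$ whose images form a transcendence basis of $k(z)/k$. Replace $X$, $Z$ and the divisors by their fibres over the generic point of $\mathbb A^e_k$, and replace $k$ by $k(u_1,\dots,u_e)$.

This is a localisation. It changes neither $k(z)$ nor $k(S)$, and it preserves the properties obtained in Step 2. Now $\dim X=n$ and $z$ is closed. The equality case of (1) and Lemma 2 give
$$b\cdot c(S_z/k(z))\cdot c(z/k)=b\cdot c(S/k)\le C_{n-1}\,c(z/k).$$
Cancelling $c(z/k)$ proves the theorem. ∎

## 6. Two further remarks

Neither is needed for Theorem 1.

### Horizontal divisors need no Fano type assumption

We show that Theorem 1 holds without the Fano type hypothesis when $T=Z$. This recovers [BQ26, Theorem 1.1] with a linear bound.

Pass to the generic fibre, so that $Z=\operatorname{Spec}k$ and $\dim X=n$. Fix $b,\delta>0$ with $b+\delta<\operatorname{coeff}_SB$. Take a log resolution $W$ on which $\mathbf M$ descends, define $B_W$ as in §5, and keep the name $S$ for the strict transform. Write $B_W=B^+-B^-$ for the positive and negative parts. Then
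$$K_W+(B^+-\delta S)+M_W\sim_{\mathbb R}B^--\delta S.$$
The right side is not pseudo-effective, since its pushforward to $X$ is $-\delta S$.

Let $H$ be a sufficiently small ample divisor. Approximate $B^+-\delta S$ by a $\mathbb Q$-divisor with the same support and coefficients in $(0,1)$. Approximate the ample class $M_W+H$ by a general effective ample $\mathbb Q$-divisor. The sum $\Theta$ of these two divisors is a klt boundary with $\operatorname{coeff}_S\Theta>b$, and
$$K_W+\Theta=B^--\delta S+H'$$
with $H'$ numerically close to $H$. Thus $H'$ is ample and $K_W+\Theta$ is not pseudo-effective.

By (A), a $(K_W+\Theta)$-MMP ends with a Mori fibre space. If $S$ were contracted or vertical, the log canonical divisor of its generic fibre would be both anti-ample and pseudo-effective, which is impossible. So $S$ dominates the base. Now (2) and $(\mathrm H_n)$ give $b\cdot c(S/k)\le C_n$. Letting $b$ tend to $\operatorname{coeff}_SB$ proves the claim.

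### The order $1/t$ is optimal

This is already true for birational contractions of surfaces. Let $Z=\mathbb A^2_{\mathbb Q}$ and $B_Z=\frac2r\{x^r=2y^r\}$, with $r\ge2$. Blow up the origin. Then blow up the closed point of degree $r$ where the exceptional curve meets the strict transform of $B_Z$. Let $(X,B)$ be the crepant pullback of $(Z,B_Z)$, and let $S$ be the second exceptional divisor.

The pair $(X,B)$ is lc. The first exceptional curve has coefficient $1$, and $S$ has coefficient $t=2/r$. For small $\epsilon>0$, the crepant pullback of $(Z,(1-\epsilon)B_Z)$ is klt with effective boundary, so the birational contraction $X\to Z$ is of Fano type. The Stein degree of $S$ over the origin is $r=2/t$.
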